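\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7truecm]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\En{\mathcal{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{exam}[theo]{\bf Example}

\title[Dissociation limits with strictly correlated electrons]{Dissociation limits with any number of strictly correlated electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

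\begin{document}

\begin{abstract}
We study the Density Functional Theory energy
$$F_\eps(\rho)=\eps T(\rho)+bC(\rho)-U(\rho)$$
in the dissociation regime $\eps\to0$, when $C$ is the Strictly Correlated Electrons functional with $N$ electrons. The $\Gamma$-limit of $\eps F_\eps$ was known for $N=2$. For larger $N$, its identification had been tied to an open weak subadditivity property of $C$.

We compute the $\Gamma$-limit for every $N$. It is a minimum over the joint laws of the numbers of electrons carried by the fragments of the molecule. We also find the next term in the expansion of $\inf F_\eps$.

The weak subadditivity turns out to hold exactly when $N\le3$. The limit is a sum of independent one-fragment energies when $N\le3$, and also when $N=4$ if the fragments are atoms and the kinetic energy is isotropic. For hydrogen atoms, with the Thomas-Fermi or von Weizs\"acker energy, this is true for every $N$. Two examples show that in general it fails for each $N\ge4$.
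\end{abstract}

\maketitle

\textbf{Keywords:} Density functional theory, multi-marginal optimal transport, Coulomb cost, $\Gamma$-convergence, molecular dissociation

\textbf{2020 Mathematics Subject Classification:} 49J45, 49Q22, 81V55

\section{Introduction}\label{sintro}

{\it Density Functional Theory} describes a molecule through the density $\rho$ of its electrons, a nonnegative measure on $\R^3$. One of the first tests for an approximate energy functional is what it predicts when the molecule is pulled apart. In \cite{bbcd18,bbcd25}, Bouchitt\'e, Buttazzo, Champion and De Pascale cast this test as a $\Gamma$-convergence problem for
$$F_\eps(\rho)=\eps T(\rho)+bC(\rho)-U(\rho),\qquad G_\eps(\rho)=\eps F_\eps(\rho),$$
with $b>0$ fixed. Up to a dilation, $G_\eps$ is the energy of a molecule whose bonds have been stretched by the factor $1/\eps$. The three terms are as follows.

\medskip\noindent
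$\bullet$\ The {\it kinetic energy} $T$ is subject to general hypotheses. They are met by the {\it model energies}, by which we mean the finite positive combinations of
$$T_0(\rho)=\int\rho^{5/3}dx,\qquad W_\beta(\rho)=\int\rho^{(5-4\beta)/3}|\nabla\rho|^\beta dx\quad(5/4\le\beta\le2).$$
Here $T_0$ is the Thomas-Fermi energy and $W=W_2$ is the von Weizs\"acker energy.

\medskip\noindent
$\bullet$\ The {\it correlation term} of main interest is the Strictly Correlated Electrons functional \cite{seidl,bdpgg12,cfk13}, which is the $N$-marginal transport cost for the Coulomb repulsion. We denote by $C^N$ its weak* relaxation, normalized so that the mass of $\rho$ counts the electrons.

\medskip\noindent
$\bullet$\ The {\it potential term} is generated by $M$ fragments placed at distinct points $X_1,\dots,X_M$:
$$U(\rho)=\sum_{k=1}^M\int\frac1\eps V_k\Big(\frac{x-X_k}{\eps}\Big)\,d\rho,\qquad V_k(x)=\sum_j\frac{z_{kj}}{|x-y_{kj}|},\qquad Z_k=\sum_jz_{kj}.$$
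The sums over $j$ are finite and $z_{kj}>0$. We call the fragment an {\it atom} if $V_k=Z_k/|x|$. When all fragments are atoms, $U$ does not depend on $\eps$, and this is the setting of \cite{bbcd18,bbcd25}.

\medskip
The main result of \cite{bbcd25} (Theorem 3.1 there) says that $G_\eps$ $\Gamma$-converges to
\be\label{split}
\sum_{k=1}^Mg_k(\alpha_k),\qquad\alpha_k=\rho(\{X_k\}),
\ee
where $g_k(\alpha)$ is the least energy of the $k$-th atom alone, with electronic mass at most $\alpha$. One of its hypotheses is the weak subadditivity
\be\label{subadd}
C(\rho_1+\rho_2)\le C(\rho_1)+C(\rho_2)+K_C(d)\,\|\rho_1\|\,\|\rho_2\|,\qquad d=\dist(\spt\rho_1,\spt\rho_2),
\ee
with $K_C(d)\to0$ as $d\to\infty$. For $C^N$, with $\|\rho_1\|+\|\rho_2\|\le N$, this property is known when $N=2$ and is stated in \cite{bbcd25} as an open question for $N\ge3$. The $\Gamma$-limit for $N\ge3$, a problem raised in \cite{bbcd18}, has to our knowledge remained open as well. Related results are \cite{cfm14} for two electrons and \cite{behr} for Kohn-Sham models.

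We prove a convergence theorem that does not require \eqref{subadd}. It contains the theorem of \cite{bbcd25} and applies to $C^N$ for every $N$ (Theorem \ref{th:main}). In the limit each fragment carries a random number $n_k$ of electrons, and the fragments remain linked by the constraint $n_1+\dots+n_M\le N$. For the model energies we also determine $\inf F_\eps$ up to $o(1)$ (Theorem \ref{th:second}).

We then ask when the limit reduces to \eqref{split}. Property \eqref{subadd} holds for $C^N$ if and only if $N\le3$ (Proposition \ref{p:subadd}). Formula \eqref{split} always holds for $N\le3$, and for each $N\ge4$ it can fail. For atoms and isotropic $T$ it still holds when $N=4$, and it holds for every $N$ if the atoms are light enough (Theorem \ref{th:split}).

One case is not decided here. For atoms, a model energy and $N\ge5$, we do not know whether the limit we obtain equals \eqref{split} when some atom of large charge carries more than three electrons. Proposition \ref{p:crit} reduces this to a one-atom question, analogous to the conjectured convexity of atomic energies in the number of electrons \cite{pplb}.

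Several ideas are borrowed. The localization scheme is that of \cite{bbcd25}. The exchange argument of Lemma \ref{l:exch} and the six-point example are due to Di Marino, Lewin and Nenna \cite{dln}; we only change the coordinates of the example, so that it can be checked by hand. Realizing it with six distant nuclei is an idea from \cite{dln2}. We also adapt the binding argument of Zhislin \cite{zhislin}, the ionization bound of Lieb \cite{lieb84}, and the localization of many-particle states described in \cite{lewin}.

The paper is organized as follows.
\begin{itemize}
\item[-]Section \ref{s:hypo} contains the hypotheses and the properties of $C^N$.
\item[-]Section \ref{s:main} states the results.
\item[-]Section \ref{s:mono} studies one fragment alone and proves the positive part of Theorem \ref{th:split}.
\item[-]Section \ref{s:ex} gives three examples, two of which prove its negative part.
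\item[-]Section \ref{s:proof} proves Theorems \ref{th:main} and \ref{th:second}, using only Section \ref{s:hypo}.
\end{itemize}

\section{Main assumptions and properties of the energy terms}\label{s:hypo}

Let $\M_+$ be the set of finite nonnegative measures on $\R^3$, with the weak* convergence in duality with $C_0(\R^3)$. We write $\|\rho\|$ for the mass of $\rho$, $\tau_y\rho$ for its translate by $y$, and $\rho_{\#s}$ for its image under $x\mapsto x/s$. Energies are set equal to $+\infty$ where $T=+\infty$. The letter $K$ denotes constants that may change from line to line, $B_r=B(0,r)$, and $\lambda=\frac15\min_{k\ne l}|X_k-X_l|$ (with $\lambda=1$ if $M=1$).

\subsection{Hypotheses on the kinetic energy}
We assume that $T:\M_+\to[0,+\infty]$ has the following properties.
\begin{itemize}
\item[(K1)]$T$ is convex, weak* lower semicontinuous, translation invariant, finite on the nonnegative functions of $C_c^\infty$, and $T(\rho_{\#s})=s^2T(\rho)$.
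\item[(K2)]$T(\mu+\nu)=T(\mu)+T(\nu)$ if $\mu$ and $\nu$ have disjoint supports.
\item[(K3)]There are $q\in(0,1)$ and $p\in(0,1]$ such that $\int_\Omega|x|^{-1}d\rho\le K(T(\rho)+1)^q\rho(\Omega)^p$ for all $\rho$ and all open sets $\Omega$.
\item[(K4)]For all $\eta\in(0,\lambda)$ and $m>0$ there are a constant $K$ and functions $\theta_k\in C_c^\infty(B(X_k,\eta))$, with $0\le\theta_k\le1$ and $\theta_k=1$ near $X_k$, such that
$$\sum_kT(\theta_k\rho)\le(1+\eta)T(\rho)+K\qquad\text{whenever }\|\rho\|\le m.$$
\end{itemize}

\begin{rema}
Conditions (K1)--(K3) are assumed in \cite{bbcd25}, and (K4) follows from the hypothesis (T4) made there. The latter asks that, for a cut-off between the radii $r$ and $2r$, the energy increase by at most $\omega(r)(T(\rho)+1)$ with $\omega(r)\to0$. It has to be weakened, because it fails for $W$, contrary to \cite[Lemma 2.3]{bbcd25}. Indeed, the capacity of $B_r$ relative to $B_{2r}$ is twice its capacity in $\R^3$. So if $\sqrt\rho$ is a large multiple of $(\min\{1,r/|x-X_1|\}-\eta)_+$ with $\eta$ small, every such cut-off multiplies $W(\rho)$ by almost $2$ or more.
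\end{rema}

\subsection{Validity of the hypotheses for the model energies}
For (K1)--(K3) we refer to \cite[Section 2.2]{bbcd25}. The next lemma gives (K4), together with a rate.

\begin{lemm}\label{l:cut}
A model energy satisfies {\rm(K4)}. Moreover, if $\theta\in C_c^\infty$, $0\le\theta\le1$ and $R\ge1$, then
\be\label{cut}
T\big(\theta(\cdot/R)\rho\big)\le T(\rho)+KR^{-5/4},
\ee
where $K$ depends only on $T$, on $\theta$ and on bounds for $T(\rho)$ and $\|\rho\|$.
\end{lemm}

\begin{proof}
For $T_0$ there is nothing to prove. Consider $W_\beta$, and set $a=(5-4\beta)/3\ge-1$ and $\kappa=\|D^2\theta\|_\infty$. Since $\theta$ and $1-\theta$ are nonnegative, Taylor's formula gives $|\nabla\theta|^2\le4\kappa\theta(1-\theta)$. By convexity,
$$\theta^a|\theta\nabla\rho+\rho\nabla\theta|^\beta\le\theta^{a+1}|\nabla\rho|^\beta+\theta^a(1-\theta)^{1-\beta}|\nabla\theta|^\beta\rho^\beta\le|\nabla\rho|^\beta+(4\kappa)^{\beta/2}\rho^\beta,$$
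because $a+\beta/2\ge0$ and $\beta\le2$. Sobolev's inequality for $\rho^{(5-\beta)/(3\beta)}$ reads $\int\rho^{(5-\beta)/(3-\beta)}\le KW_\beta(\rho)^{3/(3-\beta)}$. Interpolating with the mass, we obtain for $\|\rho\|\le m$
$$W_\beta(\theta\rho)-W_\beta(\rho)\le(4\kappa)^{\beta/2}\int\rho^{(5-\beta)/3}dx\le K_m\,\kappa^{\beta/2}\,W_\beta(\rho)^{1-\beta/2}.$$
Both claims follow, the first by taking $\theta=\sum_k\theta_k$ and using (K2).
\end{proof}

\subsection{Hypotheses on the electron-electron interaction}
For $\mu=(\mu_1,\dots,\mu_M)\in\M_+^M$ put $S_R\mu=\sum_k\tau_{RX_k}\mu_k$. We assume that there are $m_*\in(0,+\infty]$ and a functional $\C:\M_+^M\to[0,+\infty]$, nondecreasing in each argument, such that:
\begin{itemize}
\item[(I1)]$C$ is nondecreasing, $C(0)=0$, $C(\rho_{\#s})=sC(\rho)$, and $C(\rho)=+\infty$ if $\|\rho\|>m_*$.
\item[(I2)]$C(S_R\mu)\ge\C(\mu)-K_m/R$ whenever $\|\mu_k\|\le m$ and $\spt\mu_k\subset B_{\lambda R}$ for all $k$.
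\item[(I3)]$\limsup_{R\to\infty}C(S_R\mu+\sigma_{\#1/R})\le\C(\mu)$ whenever the $\mu_k$ have compact support, $0\le\sigma\in C_c^\infty(\R^3\setminus\{X_1,\dots,X_M\})$ and $\sum_k\|\mu_k\|+\|\sigma\|\le m_*$.
\end{itemize}
Every $C$ admitted in \cite{bbcd25} satisfies these conditions with $m_*=+\infty$ and $\C(\mu)=\sum_kC(\mu_k)$. Indeed (I2) is the superadditivity assumed there, whose constant can be taken of the form $K/d$ by scaling, and (I3) follows from \eqref{subadd}. The point of (I2)--(I3) is that $\C$ need not be a sum.

\subsection{The Strictly Correlated Electrons}
A {\it configuration} is a finite sum $\xi=\sum_{i=1}^n\delta_{x_i}$. We set $|\xi|=n$ and $c(\xi)=\sum_{i<j}|x_i-x_j|^{-1}$. The {\it density} of a random configuration is the measure $\E\xi$. Define
$$C^N(\rho)=\inf\big\{\E c(\xi)\ :\ |\xi|\le N\text{ a.s.},\ \E\xi=\rho\big\}.$$
If $\|\rho\|=N$, this is the $N$-marginal Coulomb cost of $\rho/N$. If $\|\rho\|\le N$, it is the weak* relaxation of that cost at $\rho/N$; this is the stratification formula of \cite[Section 2.2]{bbcd19}.

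A {\it state} is an $M$-tuple $\Xi=(\xi_1,\dots,\xi_M)$ of random configurations, defined on one probability space, with $\sum_k|\xi_k|\le N$ a.s. We write $n(\Xi)=(|\xi_1|,\dots,|\xi_M|)$ and
\begin{gather*}
\C^N(\mu)=\inf\Big\{\sum_k\E c(\xi_k)\ :\ \Xi\text{ is a state},\ \E\xi_k=\mu_k\text{ for all }k\Big\},\\
\En_k(\xi)=T(\E\xi)+b\,\E c(\xi)-\int V_k\,d\E\xi,\qquad\En(\Xi)=\sum_k\En_k(\xi_k).
\end{gather*}

Two operations will be used often. To {\it thin} $\xi$ by a function $0\le\theta\le1$ is to keep each point $x$ independently with probability $\theta(x)$. This multiplies the density by $\theta$ and does not increase $c$. Next, let $\pi$ be a law on $\N^M$ whose marginals are the laws of $|\xi_1|,\dots,|\xi_M|$. To {\it glue} the $\xi_k$ along $\pi$ is to draw $n$ according to $\pi$, and then each $\xi_k$ from its law conditioned on $|\xi_k|=n_k$. This does not change the law of any $\xi_k$.

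\begin{prop}\label{p:I}
For every $N$, the functional $C^N$ satisfies {\rm(I1)--(I3)} with $m_*=N$ and $\C=\C^N$.
\end{prop}

\begin{proof}
Monotonicity follows by thinning, and the rest of (I1) is clear. For (I2), a random configuration of density $S_R\mu$ splits into its parts in the balls $B(RX_k,\lambda R)$. After translation these form a state, and we drop the interaction between them.

For (I3), let $\Xi$ be a state with densities $\mu_k$, and let $f=N-\sum_k|\xi_k|$ be the number of vacant places. Then $\E f\ge\|\sigma\|$. Start from $\sum_k\tau_{RX_k}\xi_k$ and, if $\sigma\ne0$, fill each vacant place independently, with probability $\|\sigma\|/\E f$, by a point of law $\sigma_{\#1/R}/\|\sigma\|$. The result has at most $N$ points and density $S_R\mu+\sigma_{\#1/R}$. Each pair of points not contained in a single $\xi_k$ has expected energy $O(1/R)$.
\end{proof}

\begin{lemm}\label{l:comp}
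Every sequence of states $\Xi^j$ has a subsequence for which there is a state $\Xi$ with $\E\xi_k^j\weak\E\xi_k$ and $\E c(\xi_k)\le\liminf\E c(\xi^j_k)$. If $\En(\Xi^j)$ is bounded above, then $\En(\Xi)\le\liminf\En(\Xi^j)$. Given $R_j\to\infty$, there are radii $r_j\to\infty$ with $r_j/R_j\to0$ such that $(\xi_k^j(B_{r_j}))_k$ converges in law to $n(\Xi)$.
\end{lemm}

\begin{proof}
The configurations with at most $N$ points form a compact metrizable space for the weak* topology, on which $c$ and $|\cdot|$ are lower semicontinuous. A subsequence therefore converges in law to a state, which gives the first claim.

If the energies are bounded above, (K3) bounds $T(\mu)$ for $\mu=\E\xi_k^j$. It then gives $\mu(B(y,r))\le Kr$, and hence $\int_{B(y,r)}|x-y|^{-1}d\mu\le Kr^p$. As $V_k$ vanishes at infinity, the potential terms converge, and the second claim follows from (K1).

Finally, for all but countably many $r$ the vector $(\xi_k^j(B_r))_k$ converges in law to $(\xi_k(B_r))_k$, which tends to $n(\Xi)$ as $r\to\infty$. It suffices to let $r_j$ grow slowly enough.
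\end{proof}

In particular $C^N$ is weak* lower semicontinuous, and the infimum defining it is attained when finite. We call $\xi$ {\it two-valued} if $|\xi|$ lies a.s.\ in a set of two consecutive integers. For a configuration with points $y_1,\dots,y_n$ we write $d_{ij}=|y_i-y_j|$ and $\phi_i=\sum_{j\ne i}1/d_{ij}$.

\begin{lemm}[cf.\ \cite{dln}]\label{l:exch}
Let $\xi$ be optimal for $C^N(\rho)<+\infty$. If $\PP(|\xi|\le1)>0$, then $\xi$ is two-valued.
\end{lemm}

\begin{proof}
Let $m\le1$ be the least value that $|\xi|$ takes with positive probability, and suppose that some $n\ge m+2$ also has positive probability. Let $P,P'$ be the corresponding conditional laws of $\xi$, and let $\zeta,\zeta'$ be independent with these laws. We shall move one point from $\zeta'$ to $\zeta$ so that $c(\zeta)+c(\zeta')$ strictly decreases. Let $\tilde P,\tilde P'$ be the laws of the new configurations. Adding a small positive multiple of $\tilde P+\tilde P'-P-P'$ to the law of $\xi$ then preserves the density and lowers the cost, a contradiction.

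Let $y_1,\dots,y_n$ be the points of $\zeta'$. If $m=0$, any of them will do. If $\zeta=\delta_x$, we move the first $y_i$ such that $|x-y_i|\phi_i>1$. Such a point exists, for otherwise
$$n\ge\sum_i|x-y_i|\phi_i=\sum_{i<j}\frac{|x-y_i|+|x-y_j|}{d_{ij}}\ge\frac{n(n-1)}2\ge n.$$
Equality throughout would force $n=3$, $x\ne y_i$ for all $i$, and $x\in[y_i,y_j]$ for all $i<j$. But three nonzero vectors $y_i-x$ cannot point in pairwise opposite directions.
\end{proof}

The following is a version of the example of \cite{dln}. Let
$$Y_{1,2}=(\pm3,0,0),\qquad Y_{3,4}=(\pm8,0,0),\qquad Y_{5,6}=(0,\pm4,0),\qquad\rho_Y=\frac12\sum_{i=1}^6\delta_{Y_i}.$$
For $I\subset\{1,\dots,6\}$ put $Y_I=\sum_{i\in I}\delta_{Y_i}$ and $Q(I)=c(Y_I)+c(Y_{I^c})$.

\begin{lemm}\label{l:six}
We have $Q(\{1,2\})<0.802$, while $Q(I)>0.805$ whenever $|I|=3$. Consequently $C^4(\rho_Y)<0.401$ and $C^3(\rho_Y)>0.4025$.
\end{lemm}

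\begin{proof}
Let $w=1/\sqrt{80}$. Then $Q(\{1,2\})=\frac16+\frac1{16}+\frac18+4w=0.8013\ldots$ Up to symmetries and complements there are five triples:
\begin{align*}
Q(\{1,2,3\})&=\tfrac16+\tfrac15+\tfrac1{11}+\tfrac18+2w=0.8061\ldots,&Q(\{1,4,5\})&=\tfrac2{11}+\tfrac25+2w=0.8054\ldots,\\
Q(\{1,2,5\})&=\tfrac16+\tfrac25+\tfrac1{16}+2w=0.8527\ldots,&Q(\{1,3,5\})&=\tfrac45+2w=1.0236\ldots,\\
Q(\{1,3,4\})&=\tfrac35+\tfrac1{11}+\tfrac1{16}+\tfrac18=0.8784\ldots
\end{align*}
A random configuration of finite cost and density $\rho_Y$ has the form $Y_I$ with $\PP(i\in I)=1/2$. Then $\PP(i,j\in I)=\PP(i,j\notin I)$, so its cost is $\frac12\E Q(I)$. For $N=3$ we must have $|I|=3$ a.s. For $N=4$ we may take $I=\{1,2\}$ or its complement, each with probability $1/2$.
\end{proof}

\begin{prop}\label{p:subadd}
On pairs with $\|\rho_1\|+\|\rho_2\|\le N$, the functional $C^N$ satisfies \eqref{subadd} if and only if $N\le3$. In that case one can take $K_C(d)=1/d$.
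\end{prop}

\begin{proof}
Let $N\le3$ and let $\xi_i$ be optimal for $C^N(\rho_i)<+\infty$. Each $\xi_i$ is two-valued, by Lemma \ref{l:exch} or because $|\xi_i|\in\{2,3\}$. With $u$ uniform in $(0,1)$, glue them along the law of
$$n_1=\big\lfloor\|\rho_1\|+u\big\rfloor,\qquad n_2=\big\lfloor\|\rho_2\|+1-u\big\rfloor.$$
Then $n_1+n_2\le N$ a.s. Since $n_1$ is nondecreasing and $n_2$ is nonincreasing in $u$, we have $\E(n_1n_2)\le\|\rho_1\|\|\rho_2\|$. Testing with $\xi_1+\xi_2$ gives \eqref{subadd}.

Let $N\ge4$, and let $\rho_2$ be a sum of $N-3$ distinct unit Dirac masses. Take $|z|$ large. A random configuration of finite cost and density $\rho_Y+\tau_z\rho_2$ has no multiple points, so it contains $\tau_z\rho_2$ a.s. The rest of it has density $\rho_Y$ and at most three points. Hence
$$C^N(\rho_Y+\tau_z\rho_2)\ge C^3(\rho_Y)+C^N(\rho_2)\ge C^N(\rho_Y)+C^N(\rho_2)+10^{-3}.\qedhere$$
\end{proof}

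\section{Statement of the $\Gamma$-convergence results}\label{s:main}

For $\alpha\in\R_+^M$ define
\be\label{gamma}
\gamma(\alpha)=\inf\Big\{\sum_k\Big(T(\mu_k)-\int V_k\,d\mu_k\Big)+b\,\C(\mu)\ :\ \|\mu_k\|\le\alpha_k\text{ for all }k\Big\}.
\ee
This is finite, by (K3) and because $\C(0)=0$. Set
$$G(\rho)=\begin{cases}\gamma\big(\rho(\{X_1\}),\dots,\rho(\{X_M\})\big)&\text{if }\|\rho\|\le m_*,\\+\infty&\text{otherwise.}\end{cases}$$

\begin{theo}\label{th:main}
Under {\rm(K1)--(K4)} and {\rm(I1)--(I3)}, the functionals $G_\eps$ $\Gamma$-converge to $G$ for the weak* convergence in $\M_+$. For every finite $m$ with $\|\rho\|\le m\le m_*$, there is a recovery family for $\rho$ made of measures of mass $m$.

In particular this holds for $C=C^N$ and every $N$. In that case $m_*=N$ and
\be\label{coupled}
\gamma(\alpha)=\min\big\{\En(\Xi)\ :\ \Xi\text{ is a state},\ \E|\xi_k|\le\alpha_k\text{ for all }k\big\}=\min_\pi\sum_{k=1}^Me_k(\pi_k).
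\ee
The last minimum is over the probabilities $\pi$ on $\{n\in\N^M:\sum_kn_k\le N\}$ whose marginals $\pi_k$ have mean at most $\alpha_k$, and $e_k(\pi_k)=\inf\{\En_k(\xi):|\xi|\text{ has law }\pi_k\}$.
\end{theo}

\begin{rema}
When $\C(\mu)=\sum_kC(\mu_k)$, formula \eqref{gamma} is \eqref{split}, and we recover \cite[Theorem 3.1]{bbcd25}. Taking $m=N$ shows that the unrelaxed problem of \cite{bbcd18}, posed on measures of mass exactly $N$, has the same $\Gamma$-limit.
\end{rema}

In the next two theorems $C=C^N$. The one-fragment energy of \eqref{split} is then
\be\label{gk}
g_k(\alpha)=g^N_k(\alpha)=\min\big\{\En_k(\xi)\ :\ |\xi|\le N\text{ a.s.},\ \E|\xi|\le\alpha\big\}.
\ee

\begin{theo}\label{th:split}
Assume {\rm(K1)--(K4)}, and let $\sum_k\alpha_k\le N$.

{\rm(i)} We have $\gamma(\alpha)\ge\sum_kg_k(\alpha_k)$. Equality holds if each index $k$ satisfies one of the following:
\begin{itemize}
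\item[(a)]$N\le3$ or $\alpha_k\le2$;
\item[(b)]the fragment is an atom, $T$ is rotation invariant, and $N\le4$ or $\alpha_k\le3$;
\item[(c)]the fragment is an atom, and either $T=a_0T_0+a_2W$ and $Z_k\le b$, or $T=a_0T_0$ and $Z_k\le5b/2$.
\end{itemize}

{\rm(ii)} For each $N\ge4$ the inequality can be strict. This happens for every model energy, with one fragment made of six nuclei. It also happens with atoms only, for a suitable nonlocal $T$ satisfying {\rm(K1)--(K4)}.
\end{theo}

With the physical value $b=1$, case (c) covers hydrogen, and also helium in the Thomas-Fermi model, for any number of atoms and electrons. Part (ii) shows that neither of the first two assumptions in (b) can be removed.

To state the second-order result, let $\gamma_*$ be the minimum of $\En$ over all states, so that $\gamma_*=\min G$, and let
$$\Phi(n)=\sum_{k<l}\frac{b\,n_kn_l-Z_kn_l-Z_ln_k}{|X_k-X_l|}.$$

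\begin{theo}\label{th:second}
Let $T$ be a model energy and let $N$ be arbitrary. Then, as $\eps\to0$,
$$\inf F_\eps=\frac{\gamma_*}{\eps}+H+o(1),\qquad H=\min\big\{\E\,\Phi(n(\Xi))\ :\ \En(\Xi)=\gamma_*\big\}.$$
If $F_\eps(\rho_\eps)-\inf F_\eps\to0$, then along a subsequence $\tau_{-X_k/\eps}(\rho_\eps)_{\#\eps}\weak\E\xi_k$ for all $k$, where $\Xi$ is a state attaining $H$.
\end{theo}

No binding assumption is made, so some electrons may escape to infinity.

\section{The case of a single fragment}\label{s:mono}

We consider one fragment and drop the index $k$. Problem \eqref{gk} has minimizers by Lemma \ref{l:comp}, and each of them is optimal for the cost $C^N$ of its own density. The same compactness argument shows that
$$h(\alpha)=\min\Big\{T(\mu)-\int V\,d\mu\ :\ \|\mu\|\le\alpha\Big\}$$
is attained.

\begin{lemm}\label{l:small}
The function $h$ is convex and strictly decreasing. If $\alpha\le1$, then $g(\alpha)=h(\alpha)$, and every minimizer of \eqref{gk} satisfies $|\xi|\le1$ a.s.\ and $\E|\xi|=\alpha$.
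\end{lemm}

\begin{proof}
Clearly $h$ is convex and nonincreasing, so it is strictly decreasing as soon as it is unbounded below. Place $n^3$ disjoint copies of a smooth bump of mass one, each scaled to size $n^{3/2}$, in a ball of radius $Kn^{5/2}$ about the origin. By (K1) and (K2) their kinetic energy does not depend on $n$, while $\int V\,d\mu\ge n^{1/2}/K$. Hence $\inf h=-\infty$.

If $\alpha\le1$, a measure of mass at most $\alpha$ is the density of a configuration with at most one point, so $g(\alpha)=h(\alpha)$. A minimizer then has $\E c(\xi)=0$ and $h(\E|\xi|)=h(\alpha)$.
\end{proof}

\subsection{A criterion for the splitting}

\begin{prop}\label{p:crit}
{\rm(i)} If $\sum_k\alpha_k\le N$ and each problem $g_k(\alpha_k)$ has a two-valued minimizer, then $\gamma(\alpha)=\sum_kg_k(\alpha_k)$.

{\rm(ii)} Conversely, fix $N$ and $V$. Suppose that this equality holds whenever all the $V_k$ equal $V$, for every $M$ and every $\alpha$ with $\sum_k\alpha_k\le N$. Then $g(\alpha)$ has a two-valued minimizer for every $\alpha\in[0,N]$.
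\end{prop}

\begin{proof}
Each component of a state admissible in \eqref{coupled} is admissible in \eqref{gk}. Thus $\gamma(\alpha)\ge\sum_kg_k(\alpha_k)$, and in case of equality each component of an optimal state is a minimizer of \eqref{gk}.

(i) Let $\xi_k$ be two-valued minimizers, let $s_k=\sum_{l\le k}\E|\xi_l|$, and let $u$ be uniform in $(0,1)$. As in systematic sampling, set $n_k=\lfloor s_k+u\rfloor-\lfloor s_{k-1}+u\rfloor$. Then $n_k$ has the law of $|\xi_k|$, and $\sum_kn_k=\lfloor s_M+u\rfloor\le N$. Gluing along the law of $n$ produces a state of energy $\sum_kg_k(\alpha_k)$.

(ii) By Lemma \ref{l:comp} there is a least value $\alpha'$ of $\E|\xi|$ among the minimizers of $g(\alpha)$. The minimizers of $g(\alpha')$ are then minimizers of $g(\alpha)$ with mean exactly $\alpha'$. Let $n=\lceil\alpha'\rceil$, and apply the hypothesis to the vector $(\alpha',n-\alpha',1,\dots,1)$ with $N-n$ entries equal to $1$ at the end. By Lemma \ref{l:small}, an optimal state has $|\xi_2|\le1$, $|\xi_k|=1$ for $k\ge3$, and $\E\sum_k|\xi_k|=N$. Hence $\sum_k|\xi_k|=N$ a.s., and $|\xi_1|=n-|\xi_2|\in\{n-1,n\}$.
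\end{proof}

\subsection{The case of a radial density}
By Lemma \ref{l:six}, configurations with two and four points can coexist in an optimal plan. The next lemma excludes this when points may be rotated about the origin. We shall use that, for any $n$ points and any positive weights $w_j$,
\be\label{holder}
\Big(\sum_{j\ne i}w_j\Big)^3\le\phi_i^2\sum_{j\ne i}w_j^3d_{ij}^2,\qquad\sum_{i<j}d_{ij}^2=n\sum_i|y_i|^2-\Big|\sum_iy_i\Big|^2.
\ee
The inequality is H\"older's.

\begin{lemm}\label{l:radial}
Let $\zeta,\zeta'$ be configurations of finite energy with $|\zeta|=2$ and $|\zeta'|=n\ge4$. Then their points can be rotated individually about the origin, and regrouped into two configurations with $3$ and $n-1$ points, so that the sum of the two energies strictly decreases.
\end{lemm}

\begin{proof}
Suppose not. Let $a,a'$ be the moduli of the points of $\zeta$ and let $\ell=(a+a')/2$, so that $c(\zeta)\ge1/(2\ell)$. Let $y_1,\dots,y_n$ be the points of $\zeta'$ and $r_i=|y_i|$, with $r_1$ the smallest. By scaling we assume $\sum_ir_i^2=n$. Put $t=\min\{\ell^2,r_1^2/3\}$.

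\emph{Step 1: moving one point.} Make the points of $\zeta$ antipodal, along a line orthogonal to $y_i$, and transfer $y_i$ to $\zeta$. Since the energy does not decrease,
$$\phi_i\le(r_i^2+a^2)^{-1/2}+(r_i^2+a'^2)^{-1/2}.$$
The right side increases if we shrink $a,a'$ proportionally to values $\sqrt t\pm e$. With $A=r_i^2+t+e^2\ge4t$, its square is then at most $4A/(A^2-4te^2)\le4/(r_i^2+t)$. Hence $\phi_i^2(r_i^2+t)\le4$, an inequality that is trivial when $r_i=0$. By \eqref{holder},
\be\label{step1}
\Big(\sum_{j\ne i}w_j\Big)^3(r_i^2+t)\le4\sum_{j\ne i}w_j^3d_{ij}^2.
\ee
Summing over $i$ with all $w_j=1$ gives $(n-1)^3(1+t)\le8n$. Therefore $n=4$ and $t\le5/27$.

Now take $w_1=4/3$ and $w_j=1$ otherwise, and sum \eqref{step1} over $i=2,3,4$. With $S=4-r_1^2$ and $v=y_2+y_3+y_4$ we get
$$250(S+3t)\le64(S+3r_1^2-2y_1\cdot v)+54(3S-|v|^2)\le226S+268r_1^2,$$
that is, $292r_1^2\ge96+750t$. Since $r_1\le1$, this rules out $t=r_1^2/3$. So $t=\ell^2$, and
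\be\label{range}
\ell<0.431,\qquad r_i^2\ge m(\ell)\ \text{ for all }i,\qquad\text{where }m(s)=\frac{96+750s^2}{292}.
\ee
Note that $m(s)\ge4s^2$ for $s\le0.431$. In particular $a,a'\le r_i$.

\emph{Step 2: forming two triangles.} Two points of moduli $r,r'$ at an angle of $120^\circ$ have energy $\kappa(r,r')=(r^2+rr'+r'^2)^{-1/2}$. Group $a$ with two of the $r_i$ and $a'$ with the other two, and place each triple in a plane at mutual angles of $120^\circ$. Averaging over the six possible groupings,
$$c(\zeta')+\frac1{2\ell}\le\frac13\sum_{i<j}\kappa(r_i,r_j)+\frac12\sum_i\big(\kappa(a,r_i)+\kappa(a',r_i)\big).$$
By H\"older's inequality, $c(\zeta')\ge6^{3/2}(\sum_{i<j}d_{ij}^2)^{-1/2}\ge6^{3/2}/4>3.674$. For $0\le u\le1$ we have $(1+u+u^2)^{-1/2}\le1-0.42u$. Indeed this amounts to $0.16+0.3364u-0.6636u^2+0.1764u^3\ge0$, and that polynomial is concave on $[0,1]$ and positive at both ends. So for every $s\in[0,\ell]$,
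$$3.674+\frac1{2\ell}<\frac13\sum_{i<j}\kappa(r_i,r_j)+\sum_i\Big(\frac1{r_i}-\frac{0.42s}{r_i^2}\Big).$$

View the right side as a function of $x_i=r_i^2$ on the simplex $\{x_i\ge m(s),\ \sum_ix_i=4\}$, which contains our point by \eqref{range}. It is convex there, because $x+\sqrt{xy}+y$ is concave and $x^{-1/2}-0.42s/x$ is convex for $\sqrt x\ge1.12s$. It is therefore maximal at a vertex. With $r^2=m(s)$ and $r'^2=4-3m(s)$ we obtain
$$3.674+\frac1{2\ell}<\Psi(s):=\frac{3+1/\sqrt3}{r}+\frac1{r'}+\kappa(r,r')-0.42s\Big(\frac3{r^2}+\frac1{r'^2}\Big).$$
The following values show that this is false whenever $s\le\ell\le s'$.
$$\begin{array}{c|cccccc}
s&0&0.135&0.18&0.205&0.225&0.24\\
s'&0.135&0.18&0.205&0.225&0.24&0.255\\\hline
\Psi(s)<&7.296&6.438&6.083&5.887&5.735&5.623\\
3.674+1/(2s')>&7.377&6.451&6.113&5.896&5.757&5.634
\end{array}$$
$$\begin{array}{c|cccccc}
s&0.255&0.27&0.285&0.305&0.33&0.365\\
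s'&0.27&0.285&0.305&0.33&0.365&0.431\\\hline
\Psi(s)<&5.514&5.408&5.306&5.175&5.022&4.827\\
3.674+1/(2s')>&5.525&5.428&5.313&5.189&5.043&4.834
\end{array}$$
The intervals $[s,s']$ cover $[0,0.431]$, which contradicts \eqref{range}.
\end{proof}

\subsection{Ionization bounds}

\begin{prop}\label{p:ion}
Let $\xi$ be a minimizer of \eqref{gk} for an atom of charge $Z$.

{\rm(i)} If $T=a_0T_0+a_2W$, then $\E|\xi|\le1+2Z/b$.

{\rm(ii)} If $T=a_0T_0$ and $Z\le5b/2$, then $|\xi|\le4$ a.s.
\end{prop}

\begin{proof}
(i) We follow \cite{lieb84}. Let $1/w=1/|x|+1/L$ with $L>0$, and thin $\xi$ by $1-tw$ for small $t>0$. This does not increase $T_0$. With $u=\sqrt{\E\xi}$, the derivative of $W$ at $t=0$ is $-4\int\nabla u\cdot\nabla(wu)$. Since $1/w$ is harmonic away from the origin,
$$\int\nabla u\cdot\nabla(wu)=\int w^{-1}|\nabla(wu)|^2\ge0$$
for $u\in C_c^\infty(\R^3\setminus\{0\})$, and the sign persists for $u\in H^1$ by density. The minimality of $\xi$ thus gives
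$$b\,\E\sum_{i<j}\frac{w(y_i)+w(y_j)}{d_{ij}}\le Z\int\frac{w}{|x|}\,d\E\xi\le Z\,\E|\xi|.$$
Letting $L\to\infty$ and using the triangle inequality, we find $\frac b2\E\big(|\xi|(|\xi|-1)\big)\le Z\,\E|\xi|$. Jensen's inequality concludes.

(ii) Among $n\ge5$ distinct points there is one with $|y_i|\phi_i>5/2$. Otherwise \eqref{holder} would give $(n-1)^3|y_i|^2\le\frac{25}4\sum_jd_{ij}^2$ for all $i$, and by summation $(n-1)^3\le25n/2$, which is false. Deleting that point strictly lowers $b\,c(\xi)-\int V\,d\xi$, and does not increase the density or $T_0$. So $\PP(|\xi|\ge5)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}\,{\rm(i)}]
The inequality was noted in the proof of Proposition \ref{p:crit}. For the equality, we need a two-valued minimizer for each $k$. Let $\xi$ be a minimizer, and let $m$ be the least value that $|\xi|$ takes with positive probability. If $m\le1$, Lemma \ref{l:exch} applies. If $m\ge2$ and (a) holds, then $|\xi|\in\{2,3\}$ or $|\xi|=2$ a.s.

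In cases (b) and (c), apply an independent uniform rotation to $\xi$. As $T$ is convex, lower semicontinuous and rotation invariant, we still have a minimizer, and its law is now rotation invariant. Suppose that $m=2$ and that some $n\ge4$ has positive probability. We repeat the exchange in the proof of Lemma \ref{l:exch}. This time we use the first successful rearrangement among the finitely many in the proof of Lemma \ref{l:radial}, followed by a uniform rotation. A radial density is determined by the distribution of the moduli, so the density is preserved and the cost decreases, a contradiction.

Thus $\xi$ is two-valued if $m\le2$. If $m\ge3$, we use that $|\xi|\le4$ a.s.\ or $\E|\xi|\le3$, by (b) or by Proposition \ref{p:ion}. Again $\xi$ is two-valued.
\end{proof}

\section{Some examples}\label{s:ex}

\begin{exam}
Take $T=W$, atoms of equal charge $Z$, and $N<M$. The hydrogenic inequality $W(\mu)-Z\int|x|^{-1}d\mu\ge-Z^2\|\mu\|/16$ is sharp. So the minimizing states have $N$ atoms carrying one electron each, and the others empty. Every $\alpha\in[0,1]^M$ with sum $N$ minimizes $\gamma$, and the $\Gamma$-limit does not say where the electrons go. Theorem \ref{th:second} does:
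$$\inf F_\eps=-\frac{NZ^2}{16\,\eps}+\min_{|I|=N}\Phi(\mathbf 1_I)+o(1).$$
\end{exam}

The next two examples prove Theorem \ref{th:split}\,(ii). It is enough to find a fragment such that
\be\label{goal}
g^4(3)<g^3(3).
\ee
Indeed, for $N\ge4$ add $N-3$ atoms to it and take $\alpha=(3,1,\dots,1)$. Suppose that $\gamma(\alpha)=\sum_kg_k^N(\alpha_k)$. By Lemma \ref{l:small}, an optimal state has exactly one electron on each added atom, hence at most three on the first fragment. This gives $g^3(3)\le g^N(3)\le g^4(3)$, against \eqref{goal}.

\begin{exam}\label{ex:frag}
Let $T$ be a model energy and let $V(x)=\sum_{i=1}^6\frac{b/2}{|x-LY_i|}$. We claim that \eqref{goal} holds for large $L$. This fragment is itself a stretched molecule, made of six atoms of charge $b/2$ at $X_i=Y_i$ with $\eps=1/L$. For these atoms
$$\Phi(\mathbf 1_I)=\frac b2\big(Q(I)-Q(\emptyset)\big).$$
Let $h$ refer to one such atom, and let $\mu$ attain $h(1/2)$. Given a random set $I$ with $\PP(i\in I)=1/2$ for all $i$, put one point of law $2\mu$ on each atom $i\in I$. The resulting state $\Xi_I$ has energy $6h(1/2)$.

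For $N=3$, Lemma \ref{l:small} gives, for every state,
$$\En(\Xi)\ge6h\Big(\frac16\,\E\sum_i|\xi_i|\Big)+b\sum_i\E c(\xi_i)\ge6h(1/2).$$
Equality is attained by $\Xi_I$ with $I$ a uniform triple. So every minimizing state has $n(\Xi)=\mathbf 1_I$ with $|I|=3$ a.s. By Theorem \ref{th:second} and Lemma \ref{l:six},
$$g^3(3)\ge6h(1/2)+\frac b{2L}\big(0.805-Q(\emptyset)\big)+o(1/L).$$
For $N=4$, use $\Xi_I$ with $I=\{1,2\}$ or its complement. The trial density of Lemma \ref{l:up} below has mass at most $3$, and yields
$$g^4(3)\le6h(1/2)+\frac b{2L}\big(0.802-Q(\emptyset)\big)+o(1/L).$$
\end{exam}

\begin{exam}\label{ex:nonlocal}
We now obtain \eqref{goal} for an atom, with $Z=1$ and $b$ small. The kinetic energy is designed to favor one particular shape $\sigma$.

\emph{The shape.} Fix a smooth probability density $\sigma_0$ with support $\overline B_{10}$. For small $\eta>0$ let
$$\sigma=\eta\sigma_0+\frac{1-\eta}6\sum_{i=1}^6\sigma_i,$$
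where the $\sigma_i$ are smooth probability densities supported in $B(Y_i,\eta/2)$. We take $\sigma_1$ so concentrated that the potential $u(y)=\int|x-y|^{-1}\sigma(x)\,dx$ has a maximum $u_*>1$, attained only on a set $\Sigma\subset B(Y_1,\eta)$. For $\eta$ small enough,
\be\label{gap}
C^4(3\sigma)<0.402<C^3\Big(\int\tau_{-y}\sigma\,d\nu(y)\Big)\qquad\text{for every measure $\nu$ of mass $3$ on }\Sigma.
\ee
The first inequality follows from the convexity of $C^4$ and the plan of Lemma \ref{l:six}, with each $Y_i$ replaced by a point of law $\sigma_i$. The second follows from the same lemma by lower semicontinuity, since these measures tend weak* to $\tau_{-Y_1}\rho_Y$ as $\eta\to0$, for any choice of $\nu$.

\emph{The kinetic energy.} With $\sigma_{y,s}=(\tau_{-y}\sigma)_{\#s}$, define
$$T(\rho)=\inf\Big\{\int s^2d\nu(y,s)+W(\rho')\ :\ \rho=\int\sigma_{y,s}\,d\nu(y,s)+\rho',\ \ \nu\ge0,\ \rho'\ge0\Big\}.$$
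This functional is convex, translation invariant and has the right scaling. Since $W$ is sublinear, $W/K\le T\le W$, which gives finiteness and (K3). Property (K2) holds because $\spt\sigma$ is connected.

Consider a sequence of decompositions of bounded mass and cost. We have $\nu(\{s>L\})=O(L^{-2})$, while $\sigma_{y,s}\weak0$ when $s\to0$, or when $|y|\to\infty$ with $s$ bounded. So the decompositions pass to weak* limits. Hence $T$ is lower semicontinuous and the infimum is attained.

For (K4), fix $\theta\in C_c^\infty$ with $0\le\theta\le1$. Put $\underline\theta=(\min_{\spt\sigma_{y,s}}\theta-1/s)_+$ and $\psi=\theta-\underline\theta$. On $\spt\sigma_{y,s}$ we have $0\le\psi\le K/s$. We also have $|\nabla\psi|^2\le K(1+s)\psi$ there, because either $\psi=\theta$ or $\psi\ge1/s$. Thus $W(\psi\sigma_{y,s})\le K(1+s)$. Write $\theta\sigma_{y,s}=\underline\theta\sigma_{y,s}+\psi\sigma_{y,s}$, and charge the second term to $W$. By the proof of Lemma \ref{l:cut},
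$$T(\theta\rho)\le\int\big(s^2+K(1+s)\big)\,d\nu+W(\rho')+K\|\rho'\|,$$
which implies (K4).

\emph{Conclusion.} For an optimal decomposition of $\rho$,
$$T(\rho)-\int\frac{d\rho}{|x|}\ge\int\big(s^2-s\,u(y)\big)\,d\nu-\frac{\|\rho'\|}{16}\ge-\frac{u_*^2}4\|\rho\|.$$
So the minimizers of $h(3)$ are exactly the dilates, with $s=u_*/2$, of the measures on the right of \eqref{gap}. Let $c_*=0.402\,u_*/2$. By \eqref{gap}, all these minimizers satisfy $C^3>c_*$, and one of them satisfies $C^4<c_*$. In particular $g^4(3)\le h(3)+bc_*$.

Suppose that \eqref{goal} fails along a sequence $b\to0$. The optimal densities $\rho_b$ for $g^3(3)$ then satisfy $C^3(\rho_b)\le c_*$ and form a minimizing sequence for $h(3)$. A weak* limit is a minimizer of $h(3)$ with $C^3\le c_*$, a contradiction.
\end{exam}

\section{Proofs of Theorems \ref{th:main} and \ref{th:second}}\label{s:proof}

Set $R=1/\eps$. By scaling, $G_\eps(\rho)=E_R(\rho_{\#\eps})$, where
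$$E_R(\rho)=T(\rho)+bC(\rho)-\sum_k\int V_k(x-RX_k)\,d\rho.$$
By (K3), a bound on $\|\rho\|$ and an upper bound on $E_R(\rho)$ give a bound on $T(\rho)$, uniformly in $R$. With $\theta_k^R=\theta_k(\cdot/R)$, condition (K4) becomes
\be\label{K4R}
\sum_kT(\theta_k^R\rho)\le(1+\eta)T(\rho)+KR^{-2}.
\ee

\begin{lemm}[$\Gamma$-$\liminf$ inequality]\label{l:liminf}
If $\rho_\eps\weak\rho$, then $\liminf G_\eps(\rho_\eps)\ge G(\rho)$.
\end{lemm}

\begin{proof}
We may argue along a sequence $\eps\to0$ on which $G_\eps(\rho_\eps)$ is bounded above. The masses are bounded and $\|\rho\|\le m_*$. Let $\tilde\rho=(\rho_\eps)_{\#\eps}$, so that $T(\tilde\rho)\le A$ for some constant $A$.

Put $\alpha_k=\rho(\{X_k\})$. Given $\eta'\in(0,1)$, choose $\eta<\min\{\eta',\lambda\}$ such that $\rho(\overline{B(X_k,\eta)})<\alpha_k+\eta'$ for all $k$. With the cut-offs of (K4), set
$$\nu_k=\tau_{-RX_k}(\theta_k^R\tilde\rho),\qquad\mu_k=\frac{\alpha_k}{\alpha_k+\eta'}\,\nu_k.$$
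For small $\eps$ we have $\|\nu_k\|\le\alpha_k+\eta'$, so $\mu$ is admissible for $\gamma(\alpha)$. By convexity and \eqref{K4R},
$$\sum_kT(\mu_k)\le\sum_kT(\nu_k)\le T(\tilde\rho)+\eta A+o(1).$$
Since $S_R\mu\le\tilde\rho$, conditions (I1) and (I2) give $\C(\mu)\le C(\tilde\rho)+o(1)$. The function $\theta_k^R$ equals $1$ on a ball about $RX_k$ of radius proportional to $R$. Hence, by (K3),
$$\int V_k(x-RX_k)\,d\tilde\rho\le\int V_k\,d\nu_k+o(1)\le\int V_k\,d\mu_k+K\eta'(\alpha_k+\eta')^{p-1}+o(1),$$
with $K$ independent of $\eta'$. As $p\le1$, the middle term on the right is at most $K\eta'^p$. Adding up, $\liminf G_\eps(\rho_\eps)\ge\gamma(\alpha)-\eta'A-K\eta'^p$, and $\eta'$ is arbitrary.
\end{proof}

\begin{lemm}[$\Gamma$-$\limsup$ inequality]\label{l:limsup}
Let $m$ be finite, with $\|\rho\|\le m\le m_*$. There are $\rho_\eps\weak\rho$ with $\|\rho_\eps\|=m$ and $\limsup G_\eps(\rho_\eps)\le G(\rho)$.
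\end{lemm}

\begin{proof}
The infimum \eqref{gamma} does not change if the $\mu_k$ are required to have compact support. Indeed, multiply $\mu_k$ by $\theta_k^R(\cdot+RX_k)$ and let $R\to\infty$, then $\eta\to0$. The kinetic term is controlled by \eqref{K4R}, the functional $\C$ does not increase, and the potential term converges.

Given $\eta'>0$, take such a $\mu$ whose value is at most $G(\rho)+\eta'$. The measure $\rho'=\rho-\sum_k\|\mu_k\|\delta_{X_k}$ is nonnegative. Choose nonnegative $\sigma^j\in C_c^\infty(\R^3\setminus\{X_1,\dots,X_M\})$ of mass $m-\sum_k\|\mu_k\|$ with $\sigma^j\weak\rho'$, the surplus mass being sent to infinity. The measures
$$\rho_\eps^j=(S_R\mu)_{\#R}+\sigma^j$$
have mass $m$ and converge to $\sum_k\|\mu_k\|\delta_{X_k}+\sigma^j$ as $\eps\to0$. For small $\eps$ their $M+1$ pieces have disjoint supports. Dropping some attractive terms, we obtain from (K1) and (K2)
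$$G_\eps(\rho_\eps^j)\le\sum_k\Big(T(\mu_k)-\int V_k\,d\mu_k\Big)+\eps^2T(\sigma^j)+b\,C\big(S_R\mu+\sigma^j_{\#1/R}\big).$$
By (I3), $\limsup_{\eps\to0}G_\eps(\rho_\eps^j)\le G(\rho)+\eta'$. The weak* topology is metrizable on bounded sets, so a diagonal argument in $j$ and $\eta'$ concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The general statement follows from Lemmas \ref{l:liminf} and \ref{l:limsup}, and it applies to $C^N$ by Proposition \ref{p:I}. The first equality in \eqref{coupled} restates the definitions, and the minimum is attained by Lemma \ref{l:comp}. For the second, a state gives an admissible $\pi$, namely the law of $n(\Xi)$. Conversely, given $\pi$, we glue along it configurations that are almost optimal for the $e_k(\pi_k)$.
\end{proof}

From now on $T$ is a model energy and $C=C^N$. Fix $\chi\in C_c^\infty(B_{2\lambda})$ with $0\le\chi\le1$ and $\chi=1$ on $B_\lambda$, and set $\chi_R=\chi(\cdot/R)$. Suppose that $\En_k(\xi)<+\infty$, and let $\xi^R$ be obtained by thinning $\xi$ by $\chi_R$. Then \eqref{cut} gives
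\be\label{thin}
\En_k(\xi^R)\le\En_k(\xi)+KR^{-5/4}+KR^{-1}\,\E\xi(\R^3\setminus B_{\lambda R})=\En_k(\xi)+o(1/R).
\ee

\begin{lemm}\label{l:up}
For every state $\Xi$ of finite energy there are measures $\rho^R$ with $\|\rho^R\|\le\sum_k\E|\xi_k|$ and
$$E_R(\rho^R)\le\En(\Xi)+\frac1R\,\E\,\Phi(n(\Xi))+o(1/R).$$
\end{lemm}

\begin{proof}
Let $\rho^R$ be the density of $\sum_k\tau_{RX_k}\xi_k^R$. By (K2), $E_R(\rho^R)$ is at most $\sum_k\En_k(\xi_k^R)$ plus the expected interaction between different fragments. Multiplied by $R$, this interaction is uniformly bounded, because the balls $B(RX_k,2\lambda R)$ are at distance at least $\lambda R$ from each other. It converges a.s.\ to $\Phi(n(\Xi))$. We conclude by \eqref{thin} and dominated convergence.
\end{proof}

The next lemma, in the spirit of \cite{zhislin}, says that no electron escapes while a fragment is positively charged. Let
$$\mathcal B=\Big\{n\in\N^M\ :\ \sum_kn_k<N\text{ and }b\,n_l<Z_l\text{ for some }l\Big\}.$$

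\begin{lemm}\label{l:bind}
If $\En(\Xi)=\gamma_*$, then $\PP(n(\Xi)\in\mathcal B)=0$.
\end{lemm}

\begin{proof}
Otherwise there are $l$ and $j$, with $bj<Z_l$, such that the event $\{\sum_k|\xi_k|<N,\ |\xi_l|=j\}$ has probability $p_0>0$. Fix a smooth radial probability density $\sigma$ with compact support outside $B_{3\lambda}$, and let $v=\int|x|^{-1}\sigma\,dx$. Replace $\xi_l$ by $\xi_l^R$ and, on that event, add to it an independent point of law $\sigma_{\#1/R}$. The result is still a state.

By Newton's theorem, the potential of $\sigma_{\#1/R}$ equals $v/R$ on $B_{3\lambda R}$. For large $R$ this ball contains $\xi_l^R$ and the nuclei of the fragment. By \eqref{thin} and (K2), the new energy is at most
$$\gamma_*+p_0(bj-Z_l)\frac vR+R^{-2}T(p_0\sigma)+o(1/R),$$
which is less than $\gamma_*$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
Let $H$ denote the infimum of $\E\,\Phi(n(\Xi))$ over the minimizing states. Take any sequence $R\to\infty$ and measures $\rho^R$ with $E_R(\rho^R)\le\inf E_R+o(1/R)$. By Lemma \ref{l:up},
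\be\label{upper}
\limsup R\big(E_R(\rho^R)-\gamma_*\big)\le H.
\ee
In particular $T(\rho^R)$ is bounded.

\emph{Step 1: localization.} Take an optimal random configuration for $C^N(\rho^R)$ and label its points independently. A point $x$ receives the label $k\in\{1,\dots,M\}$ with probability $\chi_R(x-RX_k)$, and the label $0$ otherwise. The points with label $k$, translated by $-RX_k$, form the $k$-th component $\xi_k^{(R)}$ of a state $\Xi^{(R)}$. By (K2) and \eqref{cut},
\be\label{lower}
E_R(\rho^R)\ge\En(\Xi^{(R)})-KR^{-5/4}+\E J_R,
\ee
where
$$J_R=b\sum_{\substack{\text{pairs }\{x,x'\}\text{ with}\\\text{different labels}}}\frac1{|x-x'|}\ -\ \sum_{l=1}^M\ \sum_{x\text{ not labelled }l}V_l(x-RX_l).$$
A point not labelled $l$ is at distance at least $\lambda R$ from $RX_l$. So $J_R\ge-K/R$, and $\En(\Xi^{(R)})\to\gamma_*$ by \eqref{upper}. Lemma \ref{l:comp} now provides a subsequence, a minimizing state $\Xi$ and radii $r_R\to\infty$ with $r_R/R\to0$, such that
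$$n^R:=\big(\xi_k^{(R)}(B_{r_R})\big)_k\longrightarrow n(\Xi)\quad\text{in law}.$$
Since $\chi_R=1$ on $B_{\lambda R}$, we also have $\tau_{-RX_k}\rho^R\weak\E\xi_k$.

\emph{Step 2: the interaction.} Call a point {\it inner} if it has a label $k\ge1$ and lies in $B(RX_k,r_R)$, and {\it outer} otherwise. The terms of $J_R$ that involve only inner points add up to $\Phi(n^R)/R+O(r_R/R^2)$. The repulsion between outer points is nonnegative, and we drop it. Next, let $x$ be an outer point and let $l\ge1$ differ from its label. The interaction of $x$ with the nuclei and the inner points of fragment $l$ is
$$\frac{b\,n_l^R-Z_l}{|x-RX_l|}+O(r_R/R^2).$$
If an outer point exists, then $\sum_kn_k^R<N$. So the fraction is nonnegative unless $n^R\in\mathcal B$, and it is always at least $-K/R$. Therefore
$$R\,J_R\ge\Phi(n^R)-K\,\mathbf 1_{\{n^R\in\mathcal B\}}-K\,r_R/R.$$

By Lemma \ref{l:bind}, $\PP(n^R\in\mathcal B)\to0$. Since $\En(\Xi^{(R)})\ge\gamma_*$, inequality \eqref{lower} yields, along the subsequence,
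$$\liminf R\big(E_R(\rho^R)-\gamma_*\big)\ge\E\,\Phi(n(\Xi))\ge H.$$
Comparing with \eqref{upper}, we see that $\Xi$ attains $H$. As the initial sequence was arbitrary, $\inf E_R=\gamma_*+H/R+o(1/R)$. The theorem follows because $F_\eps(\rho)=R\,E_R(\rho_{\#\eps})$.
\end{proof}

\end{document}
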